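\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\a{\mathfrak a}
\def\R{\mathbb R}
\def\LL{{\mathcal L}}

\begin{document}

\title[Nonlocal diffusion with absorption: a short proof]
{Large time behavior for nonlocal diffusion with absorption:
a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Terra and Wolanski on nonnegative
solutions of $u_t=J*u-u-u^p$ with bounded initial data such that
$|x|^\alpha u_0(x)\to A>0$, $0<\alpha<N$. In the critical case
$p=1+2/\alpha$ the theorem says that $t^{\alpha/2}|u-U|\to0$, where $U$ is the
self-similar solution of the heat equation with absorption that starts from
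$A|x|^{-\alpha}$. Instead of proving compactness of the rescaled solutions, we
compare them with a single smooth solution of the local equation. The
convergence obtained is uniform in all of $\R^N$. We also recover the results
for data with logarithmic corrections, for $\alpha=N$, and for integrable data,
including the critical exponent $p=1+2/N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$ and let $u_0\ge0$ be a bounded function. This paper deals with the
Cauchy problem
\begin{equation}\label{problem}
\begin{cases}
u_t=Lu-u^p&\mbox{in }\R^N\times(0,\infty),\\
u(x,0)=u_0(x)&\mbox{in }\R^N,
\end{cases}
\qquad Lu=J*u-u.
\end{equation}
The kernel $J\in C_0^\infty(\R^N)$ is a radial probability density. One may
think of $u$ as the density of a population whose members jump according to $J$
and are removed at the rate $u^{p-1}$.

For the heat equation with absorption, the way in which $p$ and the tail of
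$u_0$ determine the large time behavior is classical \cite{GV,H,KP,KU}. For
\eqref{problem}, the supercritical cases, where the limit equation is linear,
were treated through the variation of constants formula by Pazoto and Rossi
\cite{PR} and by Terra and Wolanski \cite{TW1}.

The critical case $|x|^\alpha u_0(x)\to A$, $0<\alpha<N$, $p=1+2/\alpha$ was
solved by Terra and Wolanski in \cite{TW2}. They consider the rescalings
$u^k(x,t)=f(k)u(kx,k^2t)$, which satisfy
\begin{equation}\label{rescaled}
u^k_t=k^2L_ku^k-F(k)(u^k)^p,\qquad F(k)=k^2f(k)^{1-p}.
\end{equation}
Here $L_kv=J_k*v-v$ and $J_k(x)=k^NJ(kx)$. On smooth functions $k^2L_k$ tends
to $\a\Delta$, with $\a=\frac1{2N}\int J(x)|x|^2\,dx$.

The difficulty is that \eqref{rescaled} does not regularize, and that the limit
of the initial data is singular. In \cite{TW2}, barriers are built for the
regular part of the fundamental solution, for its gradient and for its time
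derivative. These lead to compactness of $\{u^k\}$. The initial trace of a
limit is then found by estimating $\iint (u^k)^p$ near $t=0$, case by case, and
uniqueness for the limit problem closes the argument. We know of no other proof
of the critical case. The same compactness argument is used in the recent paper
\cite{CQW} for $p<1+2/N$. (See \cite{IIS} for a different compactness tool for
nonlocal equations, and \cite{STW} for the subcritical case.)

\medskip

Our purpose is to show that these steps can be replaced by one inequality.
Suppose that $F(k)\to c_0$, and let $V$ solve $V_t=\a\Delta V-c_0V^p$ with a
smooth, compactly supported datum $\psi\ge0$. By Taylor's formula, $V$ solves
\eqref{rescaled} up to a small error. Since the absorption is monotone,
$|u^k-V|$ is controlled by the \emph{linear} nonlocal flow. Apart from a term
of order $e^{-k^2}$, this flow at time $1$ maps $L^1+L^\infty$ into $L^\infty$
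with a norm bounded independently of $k$. Thus,
\[
\|u^k(\cdot,1)-V(\cdot,1)\|_\infty\le
C\|u^k(\cdot,0)-\psi\|_{L^1+L^\infty}+o(1)\qquad\mbox{as }k\to\infty,
\]
with $C$ independent of $\psi$. The singularity of $A|x|^{-\alpha}$ is
integrable, so we can choose $\psi$ to make the right hand side as small as we
wish. We need no regularity or spatial decay of $u^k$, and no estimate of the
absorbed mass. The same comparison gives existence and uniqueness for the limit
problem.

\medskip

The ingredients taken one by one are known. Taylor's formula and comparison
were used to approximate smooth solutions of local equations by nonlocal ones
by Cort\'azar, Elgueta and Rossi \cite{CER} and, for semilinear equations, by
Shen and Xie \cite{SX}. This is the consistency and stability argument of
numerical analysis. For local equations, large time behavior is derived from
scaling and continuous dependence on the datum in \cite{CDEW,VZ}. The pointwise
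bound for a difference of solutions is a form of Kato's inequality.
Lemma~\ref{kernel} comes from \cite{ChChR,IR}, and we include its proof. What
we add is the observation that stability in $L^1+L^\infty$, uniform in $k$,
carries the consistency argument over to the singular datum.

When the rescaled data tend to a Dirac mass, we compare $u$ with the linear
solution that starts from $u(\cdot,T)$ for large $T$, an idea taken from
\cite{PR,TW1}. For $p=1+2/N$ we combine this with the usual mass argument at
the Fujita exponent (see \cite{GV} for the local result).

\medskip

\noindent{\bf Notation.} We write $v(t)=v(\cdot,t)$,
$v^k(x,t)=f(k)v(kx,k^2t)$ and, for a function of $x$ alone,
$g^k(x)=f(k)g(kx)$. The fundamental solution of $U_t=\a\Delta U$ is $U_\a$, and
$G=U_\a(1)$. All functions are Borel, $\|\cdot\|_\infty$ is the supremum norm,
and
\[
\|g\|_*=\inf\{\|g_1\|_1+\|g_2\|_\infty:\ g=g_1+g_2\}
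\]
is the norm of $L^1+L^\infty$. The area of the unit sphere of $\R^N$ is
$\omega_N$.

\medskip

\noindent{\bf The initial data.} Our nonintegrable data satisfy
\begin{equation}\label{tail}
\frac{|x|^\alpha}{(\log|x|)^{\beta}}\,u_0(x)\to A>0
\qquad\mbox{as }|x|\to\infty .
\end{equation}
We consider three classes, each with its own function $f(k)$, $k\ge3$.

\begin{enumerate}
\item[{\bf (D1)}] \eqref{tail} holds with $0<\alpha<N$ and $\beta\in\R$. We set
$f(k)=k^\alpha(\log k)^{-\beta}$ and $\phi(x)=A|x|^{-\alpha}$.

\smallskip

\item[{\bf (D2)}] \eqref{tail} holds with $\alpha=N$ and $\beta\ge-1$. We set
$f(k)=k^N/m(k)$ and
\[
\begin{aligned}
m(k)&=(\log k)^{\beta+1},& M_0&=A\omega_N/(\beta+1)&&\mbox{if }\beta>-1,\\
m(k)&=\log\log k,& M_0&=A\omega_N&&\mbox{if }\beta=-1.
\end{aligned}
\]

\item[{\bf (D3)}] $u_0\in L^1(\R^N)$. We set $f(k)=k^N$ and $M_0=\int u_0$.
\end{enumerate}

The data in Theorems 4.1--4.3 of \cite{TW2} are those with
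$\beta\in\{0,1,-1\}$ and the integrable ones. These three theorems are stated
and proved in Section 4 under the same numbers, with convergence in $\R^N$
in place of the sets $|x|\le R\sqrt t$.

\medskip

The plan is the following. Section 2 contains three elementary lemmas. In
Section 3 we prove that $u^k(1)$ converges uniformly, first for the class (D1)
and then for the other two. The critical case $p=1+2/\alpha$ requires only the
material up to Proposition~\ref{key}. In Section 4 we return to the original
variables.

\section{The fundamental solution and first estimates}

In this section we collect what we need about the linear flow, the comparison
principle, and smooth solutions of the local equation.

Expanding the exponential, we see that the semigroup $S(t)=e^{tL}$ is given by
\[
S(t)g=e^{-t}g+W(t)*g,\qquad W(t)=e^{-t}\sum_{n\ge1}\frac{t^n}{n!}J^{*n}.
\]
The function $W(t)$ is continuous and nonnegative, with integral $1-e^{-t}$.
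Hence $S(t)$ preserves order and mass, and is a contraction in every $L^q$. The
semigroup generated by $k^2L_k$ is
\[
S_k(t)g=e^{-k^2t}g+W_k(t)*g,\qquad W_k(x,t)=k^NW(kx,k^2t).
\]

\begin{lema}\label{kernel}
The functions $W_k(1)$, $k\ge1$, are uniformly bounded; that is,
$W(x,t)\le Ct^{-N/2}$ for $t\ge1$. Moreover, $W_k(1)\to G$ uniformly as
$k\to\infty$.
\end{lema}

\begin{proof}
The Fourier transform $\widehat J(\xi)=\int J(x)\cos(x\cdot\xi)\,dx$ is
integrable, is less than $1$ for $\xi\ne0$, tends to $0$ at infinity, and
equals $1-\a|\xi|^2+o(|\xi|^2)$ near the origin. So
$\widehat J(\xi)\le1-c\min\{|\xi|^2,1\}$ for some $c\in(0,1)$. The Fourier
transform of $W_k(1)$ is
\[
E_k(\xi)=e^{-k^2(1-\widehat J(\xi/k))}-e^{-k^2},
\]
which tends pointwise to $e^{-\a|\xi|^2}=\widehat G(\xi)$. If $|\xi|\le k$,
both terms lie in $[0,e^{-c|\xi|^2}]$, so $|E_k(\xi)|\le e^{-c|\xi|^2}$. If
$|\xi|>k$, the mean value theorem gives
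$|E_k(\xi)|\le k^2e^{-ck^2}|\widehat J(\xi/k)|$, and the integral of this bound
is $k^{N+2}e^{-ck^2}\|\widehat J\|_1\to0$. Thus $E_k$ is bounded in $L^1$ and
converges to $\widehat G$ in $L^1$. We conclude by Fourier inversion.
\end{proof}

Note that $g$ and $|g|$ have the same norm $\|\cdot\|_*$. If $K\ge0$ is bounded
and $\int K\le1$, splitting $g=g_1+g_2$ shows that
\begin{equation}\label{conv}
\|K*g\|_*\le\|g\|_*,\qquad \|K*g\|_\infty\le(1+\|K\|_\infty)\|g\|_* .
\end{equation}
By Lemma~\ref{kernel} there is therefore a constant $C=C(J,N)$ such that
\begin{equation}\label{smoothing}
\|S_k(1)g\|_\infty\le e^{-k^2}\|g\|_\infty+C\|g\|_*\qquad\mbox{for }k\ge1 .
\end{equation}

We turn to the comparison principle. Let $\LL$ be either $k^2L_k$ or
$\a\Delta$, and let $P(t)$ be its semigroup. Solutions are continuous in $t$
down to the initial time and satisfy their equation pointwise afterwards. When
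$\LL=\a\Delta$ they are classical.

\begin{lema}\label{comparison}
Let $z$ be a bounded solution of $z_t-\LL z+bz=r$ in $\R^N\times(0,T]$, where
$b\ge0$ and $r$ are bounded.
\begin{enumerate}
\item[(i)] If $r\ge0$ and $z(0)\ge0$, then $z\ge0$.
\item[(ii)] In general, $|z(t)|\le P(t)|z(0)|+t\|r\|_\infty$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\lambda=\sup b$. By variation of constants,
\[
z(t)=e^{-\lambda t}P(t)z(0)+\int_0^te^{-\lambda(t-s)}P(t-s)
\big[(\lambda-b)z+r\big](s)\,ds .
\]
In case (i) it follows that $\sigma(t)=\sup_{\R^N\times[0,t]}\max\{-z,0\}$
satisfies $\sigma(t)\le\lambda\int_0^t\sigma$, and so $\sigma=0$. For (ii),
apply (i) to $P(t)|z(0)|+t\|r\|_\infty\pm z$.
\end{proof}

The lemma applies to the difference of two bounded nonnegative solutions $v,w$
of an equation with absorption, because $v^p-w^p=b\,(v-w)$ with $b$ bounded and
nonnegative.

It also gives global existence. Problem \eqref{problem}, with $u^p$ read as
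$|u|^{p-1}u$, is an ordinary differential equation in the space of bounded
functions. Taking $b=|u|^{p-1}$ we see that its solution satisfies
\begin{equation}\label{below-linear}
0\le u(t)\le S(t-T)u(T)\qquad\mbox{for }t\ge T\ge0,
\end{equation}
and hence exists for all times. Similarly, for $c_0\ge0$ and
$0\le\psi\in C_0^\infty(\R^N)$, the classical solution $V_\psi$ of
\begin{equation}\label{local}
V_t-\a\Delta V=-c_0V^p
\end{equation}
with datum $\psi$ is global. It satisfies $0\le V_\psi\le\|\psi\|_\infty$, and
$V_\psi(t)\to\psi$ uniformly as $t\to0$.

\begin{lema}\label{taylor}
Let $V=V_\psi$. There is a constant $C_\psi$ such that, for $k\ge1$,
\[
|k^2L_kV-\a\Delta V|\le C_\psi k^{-1/2}\qquad\mbox{in }\R^N\times(0,1].
\]
\end{lema}

\begin{proof}
Lemma~\ref{comparison}(ii), applied to $V(x+h,t)-V(x,t)$, gives
$|\nabla V|\le\|\nabla\psi\|_\infty$. So $\nabla(V^p)$ is bounded, and
\[
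\partial_i\partial_jV(t)=U_\a(t)*\partial_i\partial_j\psi
-c_0\int_0^t\partial_iU_\a(s)*\partial_j(V^p)(t-s)\,ds .
\]
The Gaussian satisfies $\|\nabla U_\a(s)\|_1\le Cs^{-1/2}$ and
\[
\|\nabla U_\a(\cdot+h,s)-\nabla U_\a(\cdot,s)\|_1
\le C\min\{s^{-1/2},|h|s^{-1}\}\le C|h|^{1/2}s^{-3/4}.
\]
Hence $D^2V$ is bounded and H\"older continuous in $x$ with exponent $1/2$,
uniformly for $t\le1$. Now expand to second order in
\[
k^2L_kV(x,t)=k^2\int J(y)\big(V(x+y/k,t)-V(x,t)\big)\,dy,
\]
and use that $\int J(y)y_i\,dy=0$ and $\int J(y)y_iy_j\,dy=2\a\delta_{ij}$.
\end{proof}

\section{The rescaled solutions}

In this section we find the limit of $u^k(1)$. We start with the limit of the
initial data, for which we use the following form of dominated convergence. Let
$\Phi\in L^1_{\rm loc}(\R^N)$ tend to $0$ at infinity. Then,
\begin{equation}\label{dominated}
g_k\to0\ \mbox{ a.e.\ \ and\ \ }|g_k|\le\Phi\qquad\Longrightarrow\qquad
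\|g_k\|_*\to0 .
\end{equation}
Indeed, $\|g_k\|_*\le\int_{B_R}|g_k|+\sup_{|x|\ge R}\Phi$ for every $R$.

Given a bounded function $g\ge0$, we say that $g^k$ \emph{concentrates the mass
$M$} if, for every $\rho>0$,
\[
\int_{B_\rho}g^k\to M\quad\mbox{and}\quad
\|g^k\chi_{\{|x|\ge\rho\}}\|_*\to0\qquad\mbox{as }k\to\infty .
\]

\begin{lema}\label{data}
In case {\rm(D1)}, $\|u_0^k-\phi\|_*\to0$. In cases {\rm(D2)} and {\rm(D3)},
$u_0^k$ concentrates the mass $M_0$.
\end{lema}

\begin{proof}
Case (D3) follows by a change of variables. Assume \eqref{tail}, and let
$h(s)=s^\alpha(\log s)^{-\beta}$ and $0<\ep<\alpha$. Choose $R>1$ so that
$|sh'(s)/h(s)-\alpha|\le\ep$ for $s\ge R$, and $h(|x|)u_0(x)\le2A$ for
$|x|\ge R$. If $k\ge R$ and $|x|\ge R/k$, then
\begin{equation}\label{majorant}
h(k)u_0(kx)\le2A\frac{h(k)}{h(k|x|)}\le
\Phi(x):=2A\max\{|x|^{-\alpha-\ep},|x|^{-\alpha+\ep}\}.
\end{equation}

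In case (D1) we have $f=h$, and $u_0^k(x)\to\phi(x)$ for $x\ne0$. Taking also
$\ep<N-\alpha$, we get $\|u_0^k\chi_{\{|x|\ge R/k\}}-\phi\|_*\to0$ from
\eqref{dominated}. The remaining part of $u_0^k$ has integral at most
$Cf(k)k^{-N}\to0$.

In case (D2) we have $f(k)/h(k)\to0$, so \eqref{majorant} shows that
$u_0^k\to0$ uniformly in $|x|\ge\rho$. Integrating \eqref{tail} in polar
coordinates gives $\int_{B_s}u_0\sim M_0m(s)$ as $s\to\infty$. Therefore
$\int_{B_\rho}u_0^k\sim M_0\,m(\rho k)/m(k)\to M_0$.
\end{proof}

Next we describe the limit profile in case (D1). By a \emph{solution of
\eqref{local} with datum $\phi$} we mean a nonnegative classical solution $U$
in $\R^N\times(0,\infty)$ that is bounded in $t\ge\tau$ for each $\tau>0$ and
satisfies $\|U(t)-\phi\|_*\to0$ as $t\to0$.

Observe that $\phi$ is a limit in $\|\cdot\|_*$ of functions
$0\le\psi_n\in C_0^\infty$: it suffices to approximate $\phi\chi_{B_R}$ in
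$L^1$, with $R$ large.

\begin{lema}\label{profile}
Let $\phi=A|x|^{-\alpha}$ with $0<\alpha<N$, and let $c_0\ge0$. Equation
\eqref{local} has exactly one solution $U$ with datum $\phi$. For every
$0\le\psi\in C_0^\infty$,
\begin{equation}\label{U-V}
\|U(t)-V_\psi(t)\|_\infty\le\big(1+(4\pi\a t)^{-N/2}\big)\|\phi-\psi\|_* .
\end{equation}
If $c_0=0$ or $p=1+2/\alpha$, then $U(x,t)=k^\alpha U(kx,k^2t)$ for all $k>0$.
\end{lema}

\begin{proof}
Take $\psi_n$ as above and put $V_n=V_{\psi_n}$. By Lemma~\ref{comparison}(ii),
\[
|V_n(t)-V_j(t)|\le U_\a(t)*|\psi_n-\psi_j| .
\]
By \eqref{conv}, $V_n$ converges uniformly in $t\ge\tau$ for each $\tau>0$. The
limit $U$ is a classical solution by interior parabolic regularity. Letting
$j\to\infty$ in the inequality and using \eqref{conv} again, we find
\[
\|U(t)-\phi\|_*\le2\|\phi-\psi_n\|_*+\|V_n(t)-\psi_n\|_\infty .
\]
Let $t\to0$ and then $n\to\infty$. This shows that $U$ has datum $\phi$.

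Now let $U$ be any solution with datum $\phi$. For $0<\tau<t$,
Lemma~\ref{comparison}(ii) gives
$|U(t)-V_\psi(t)|\le U_\a(t-\tau)*|U(\tau)-V_\psi(\tau)|$. Applying
\eqref{conv} and letting $\tau\to0$ we obtain \eqref{U-V}. In particular
$U=\lim V_n$, which proves uniqueness. Finally, if $c_0=0$ or $p=1+2/\alpha$,
then $k^\alpha U(kx,k^2t)$ is also a solution with datum $\phi$.
\end{proof}

\begin{rem}\rm
This $U$ is the profile that appears in \cite{KP,TW2}. For $c_0=0$ it is
$U_\a(t)*\phi$. In general, \eqref{dominated} shows that our definition
includes every nonnegative solution that is bounded by
$C(|x|+\sqrt t)^{-\alpha}$ and tends to $\phi(x)$ for $x\ne0$ as $t\to0$. This
covers the self-similar solution $t^{-\alpha/2}g(|x|/\sqrt t)$ with
$s^\alpha g(s)\to A$. It also covers solutions with that bound which take the
datum in the weak sense, as in \cite{TW2}, since these are continuous down to
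$t=0$ away from the origin.
\end{rem}

We can now prove the central result of the paper.

\begin{prop}\label{key}
Assume {\rm(D1)} and $F(k)\to c_0\in[0,\infty)$. Let $U$ be the solution of
\eqref{local} with datum $\phi$. Then $u^k(1)\to U(1)$ uniformly in $\R^N$.
\end{prop}

\begin{proof}
Fix $0\le\psi\in C_0^\infty$ and let $V=V_\psi$. By \eqref{rescaled} and
\eqref{local}, the difference $z=u^k-V$ satisfies
\[
z_t-k^2L_kz+F(k)\big((u^k)^p-V^p\big)
=r_k:=(k^2L_kV-\a\Delta V)+(c_0-F(k))V^p .
\]
By Lemma~\ref{taylor}, $\ep_k:=\sup_{\R^N\times(0,1]}|r_k|\to0$. By
Lemma~\ref{comparison}(ii),
\[
|u^k(1)-V(1)|\le S_k(1)|u_0^k-\psi|+\ep_k .
\]
Together with \eqref{smoothing} and \eqref{U-V}, this gives
\[
\|u^k(1)-U(1)\|_\infty\le e^{-k^2}\|u_0^k-\psi\|_\infty+\ep_k
+C\|u_0^k-\psi\|_*+C\|\phi-\psi\|_* ,
\]
where $C$ depends only on $J$ and $N$. The first term tends to $0$, because
$\|u_0^k\|_\infty=f(k)\|u_0\|_\infty$ grows at most like a power of $k$. Hence,
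by Lemma~\ref{data},
\[
\limsup_{k\to\infty}\|u^k(1)-U(1)\|_\infty\le2C\|\phi-\psi\|_* .
\]
The right hand side is arbitrarily small for a suitable $\psi$.
\end{proof}

It remains to treat the classes (D2) and (D3), for which the limit is a multiple
of $G$. We first consider the linear equation.

\begin{lema}\label{linear}
Let $f$ be as in {\rm(D2)} or {\rm(D3)}. Let $g\ge0$ be bounded and assume that
$g^k$ concentrates the mass $M$. Then, for each $T\ge0$,
\[
f(k)\big(S(k^2-T)g\big)(kx)\to MG(x)\qquad\mbox{uniformly in }\R^N .
\]
\end{lema}

\begin{proof}
The left hand side equals $e^{T-k^2}g^k+K_k*g^k$, where
$K_k(x)=k^NW(kx,k^2-T)$. The first term tends to $0$ uniformly. With
$l=\sqrt{k^2-T}$ we have $K_k(x)=(k/l)^NW_l(kx/l,1)$, so $K_k\to G$ uniformly
by Lemma~\ref{kernel}. Splitting the convolution at $|y|=\rho$ and using
\eqref{conv}, we get for large $k$
\begin{align*}
\|K_k*g^k-MG\|_\infty&\le C\|g^k\chi_{\{|y|\ge\rho\}}\|_*
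+\|G\|_\infty\Big|\int_{B_\rho}g^k-M\Big|\\
&\quad+\big(\|K_k-G\|_\infty+\rho\|\nabla G\|_\infty\big)\int_{B_\rho}g^k .
\end{align*}
Let $k\to\infty$ and then $\rho\to0$.
\end{proof}

\begin{prop}\label{dirac}
Let $M=M_0$ in case {\rm(D2)}, and $M=M_0-\int_0^\infty\!\int u^p\,dx\,dt$ in
case {\rm(D3)}.
\begin{enumerate}
\item[(i)] If $p>1+2/N$, then $u^k(1)\to MG$ uniformly in $\R^N$.
\item[(ii)] If $p=1+2/N$ and {\rm(D3)} holds, then $M=0$ and $u^k(1)\to0$
uniformly in $\R^N$.
\end{enumerate}
\end{prop}

\begin{proof}
In both classes $u_0\in L^q$ for every $q>1$. By \eqref{below-linear},
\[
I_T:=\int_0^T\!\!\int u^p\,dx\,dt\le T\|u_0\|_p^p<\infty .
\]
Fix $T\ge1$ and let $w(t)=S(t-T)u(T)$, so that $u\le w$ for $t\ge T$. By
variation of constants,
\[
w(t)=S(t)u_0-S(t-T)g,\qquad g=\int_0^TS(T-s)u^p(s)\,ds .
\]
The function $g$ is nonnegative and bounded, and $\int g=I_T$. Thus $g^k$
concentrates the mass $I_T$ in case (D3). In case (D2) it concentrates the mass
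$0$, since $\|g^k\|_1=I_T/m(k)$. Lemmas~\ref{data} and \ref{linear} give
\begin{equation}\label{restart}
w^k(1)\to M_TG\ \mbox{ uniformly},\qquad
M_T=\begin{cases}M_0&\mbox{in case (D2)},\\
M_0-I_T&\mbox{in case (D3)}.\end{cases}
\end{equation}
Since $w\ge0$, we have $M_T\ge0$. Also, $M_T$ is nonincreasing and tends to $M$
as $T\to\infty$.

\medskip

\noindent{\tt Case 1}: $p>1+2/N$. Choose $q>1$ with $N(p-1)>2q$. For $t\ge1$,
Lemma~\ref{kernel} gives
$\|W(t)\|_{q'}\le\|W(t)\|_\infty^{1/q}\le Ct^{-N/(2q)}$. By
\eqref{below-linear} and H\"older's inequality, $u\le Ct^{-N/(2q)}$. So
\[
u^{p-1}(x,t)\le\mu(t):=Ct^{-N(p-1)/(2q)}\quad\mbox{for }t\ge1,
\qquad\mbox{and }\mu\in L^1(1,\infty).
\]
The function $z=u-w\exp(-\int_T^t\mu)$ vanishes at $t=T$ and satisfies
\[
z_t-Lz+\mu z=(\mu-u^{p-1})u\ge0 .
\]
By Lemma~\ref{comparison}(i), $z\ge0$. Hence $0\le w-u\le w\int_T^\infty\mu$
for $t\ge T$, and \eqref{restart} yields
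\[
\limsup_{k\to\infty}\|u^k(1)-MG\|_\infty\le
\Big(M_T-M+M_T\int_T^\infty\mu\Big)\|G\|_\infty .
\]
Letting $T\to\infty$ we obtain (i).

\medskip

\noindent{\tt Case 2}: $p=1+2/N$ and (D3). Now $\int u(t)=M_t\ge M$ and
$\int w(t)=M_T$. So the nonnegative function $w(t)-u(t)$ has integral at most
$M_T-M$. Let $\gamma=\int_{B_1}G$. By \eqref{restart},
\[
\liminf_{t\to\infty}\int_{B_{\sqrt t}}u(t)\ge\gamma M_T-(M_T-M).
\]
As $T$ is arbitrary, this lower limit is at least $\gamma M$. If $M$ were
positive, H\"older's inequality would give, for large $t$,
\[
\int u^p(x,t)\,dx\ge|B_{\sqrt t}|^{1-p}(\gamma M/2)^p=\frac ct,\qquad c>0 .
\]
This contradicts $I_T\le M_0$. Hence $M=0$. Finally, $0\le u\le w$ and
\eqref{restart} give $\limsup_{k}\|u^k(1)\|_\infty\le M_T\|G\|_\infty$, which
tends to $0$ as $T\to\infty$.
\end{proof}

\section{Main results}

We now state the conclusions in the original variables. In all three theorems
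$u_0\ge0$ is bounded and $u$ is the solution of \eqref{problem}. We start with
$0<\alpha<N$. The critical case for a pure power corresponds to $\beta=0$,
$p=1+2/\alpha$.

\begin{teo}
Let $u_0$ satisfy \eqref{tail} with $0<\alpha<N$ and $\beta\in\R$. Assume that
either $p>1+2/\alpha$, or $p=1+2/\alpha$ and $\beta\le0$. Then,
\[
t^{\alpha/2}\sup_{x\in\R^N}
\Big|\frac{u(x,t)}{(\log t^{1/2})^{\beta}}-U(x,t)\Big|\to0
\qquad\mbox{as }t\to\infty,
\]
where $U$ is the solution of
\[
U_t-\a\Delta U=-c_0U^p,\qquad U(x,0)=A|x|^{-\alpha}.
\]
Here $c_0=1$ if $p=1+2/\alpha$ and $\beta=0$, and $c_0=0$ in the other cases.
\end{teo}

\begin{proof}
We have $F(k)=k^{2-\alpha(p-1)}(\log k)^{\beta(p-1)}\to c_0$. By
Lemma~\ref{profile}, $U(y,1)=k^\alpha U(ky,k^2)$. Putting $k=t^{1/2}$ and
$x=ky$, we see that the quantity in the statement equals
$\|u^k(1)-U(1)\|_\infty$. It tends to $0$ by Proposition~\ref{key}.
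\end{proof}

Next comes $\alpha=N$. For $\beta=0$, $1$ and $-1$, the factor $m(t^{1/2})$
below is $\log t^{1/2}$, $\log^2t^{1/2}$ and $\log\log t^{1/2}$, respectively.

\begin{teo}
Let $u_0$ satisfy \eqref{tail} with $\alpha=N$ and $\beta\ge-1$, and let
$p>1+2/N$. Then, with $m$ and $M_0$ as in {\rm(D2)},
\[
t^{N/2}\sup_{x\in\R^N}\Big|\frac{u(x,t)}{m(t^{1/2})}-M_0U_\a(x,t)\Big|\to0
\qquad\mbox{as }t\to\infty .
\]
\end{teo}

\begin{proof}
Since $G(y)=k^NU_\a(ky,k^2)$, this quantity equals $\|u^k(1)-M_0G\|_\infty$
with $k=t^{1/2}$. Apply Proposition~\ref{dirac}(i).
\end{proof}

We end with integrable data.

\begin{teo}
Let $u_0\in L^1\cap L^\infty$ and
$M=\int u_0\,dx-\int_0^\infty\!\int u^p\,dx\,dt$. If $p>1+2/N$, then
\[
t^{N/2}\sup_{x\in\R^N}|u(x,t)-MU_\a(x,t)|\to0\qquad\mbox{as }t\to\infty .
\]
If $p=1+2/N$, then $M=0$ and $t^{N/2}\sup_{x\in\R^N}u(x,t)\to0$ as
$t\to\infty$.
\end{teo}

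\begin{proof}
These are the two parts of Proposition~\ref{dirac} in case (D3), written with
$k=t^{1/2}$.
\end{proof}

\end{document}
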